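# A short proof that the genus-three reducing sphere complex is connected

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the reducing sphere complex of the genus-three Heegaard splitting of $S^3$ is connected. By a theorem of Zupan, this is equivalent to the Powell Conjecture in genus three. Beyond textbook topology, the proof uses only generic one-parameter families of functions and the reducibility of genus-two splittings of $S^3$.

## 1. Introduction

Let $S^3=V\cup_\Sigma W$ be the Heegaard splitting of genus three. A *reducing sphere* is a sphere meeting $\Sigma$ in one essential circle. The complex $\mathcal R(\Sigma)$ has a vertex for each isotopy class of reducing spheres, and vertices span a simplex when they have disjoint representatives.

**Theorem.** *The complex $\mathcal R(\Sigma)$ is connected.*

### Previous proofs

Freedman and Scharlemann [FS] proved the Powell Conjecture in genus three, and Zupan [Z] showed that it is equivalent to the Theorem. A recent preprint of Iguchi [Ig] gives a proof of the conjecture in every genus. It uses higher-dimensional sweepouts built from an essential sphere in the disk complex.

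The simplest previous proof that I know is due to Cho, Koda and Lee [CKL1]. Besides an analysis of sequences of disks, it has three main ingredients:

1. simple connectivity of the disk complex of $\Sigma$, proved, following Ivanov [Iv], from Cerf's description of generic two-parameter families of functions;
2. Bachman's theory of critical surfaces and topological index [B1, Lemma 8.5], [B2, Theorem 2.5];
3. Zupan's theorem that reducing curves meeting in at most six points lie in the same component of $\mathcal R(\Sigma)$ [Z, Theorem 1.3].

### What is new

The proof below needs none of these three results.

* **One-parameter genericity suffices.** We use a disk of height functions but do not make it generic. Locally, its two parameters change the function on disjoint sets, so we can perturb them separately. Each level then has at most $2+2+1=5$ critical points. In genus three, it takes six to eliminate all essential level curves.
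* **The path is read directly from this disk.** The path-following argument of Sperner's lemma gives pairs of disjoint meridians, changing one entry at a time. After a canonical replacement of the separating meridians, the entry kept at each step is automatically primitive. No rerouting of the path is needed.
* **A short induction replaces Zupan's intersection theorem.** Its key step is that any two proper arcs in a disk can be slid onto each other (Lemma 4).

Several ideas are borrowed. The disk of isotopies comes from the appendix of [CKL1], and labelling parameters by level curves comes from [Iv]. Path-following is used as in [G]. Lemma 3 is a form of [CKL1, Lemma 4.1]. The statement of Lemma 4(b) appears as [CKL2, Lemma 2.3], where it depends on Zupan's theorem. Our induction for it was suggested by the splitting of eyeglass twists in [FS]. The replacement of a separating disk by the meridian of the solid torus it cuts off also appears in [FS]. Everything we need from these sources is proved here.

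### The two results we quote

Call a smooth function on a closed surface *$k$-simple* if each level contains at most $k$ critical points, and each critical point is either nondegenerate or of birth–death type (locally $x^3\pm y^2+\text{const}$).

**Generic paths** (Cerf [C]). *Let $f_s$, $0\le s\le1$, be a smooth path of functions on a closed surface, where $f_0$ is Morse with distinct critical values. Then the path can be $C^\infty$-approximated, keeping $f_0$ fixed, by a smooth path of $2$-simple functions.*

**Genus two** (Waldhausen [W]). *Every genus-two Heegaard splitting of $S^3$ has a reducing sphere.*

## 2. Meridians

Essential simple closed curves in $\Sigma$ are considered up to isotopy, and intersections are counted in minimal position. In particular, a curve is disjoint from itself.

A *meridian* is an essential curve together with a side, $V$ or $W$, in which it bounds a disk. A *reducing curve* is a meridian of both sides. In a handlebody, a disk is determined up to isotopy by its boundary, and disjoint meridians bound disjoint disks. So the vertices of $\mathcal R(\Sigma)$ are the reducing curves, and edges join disjoint ones. Write $r\sim r'$ if $r$ and $r'$ lie in the same component.

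Meridians $a,b$ of opposite sides are *dual* if they meet exactly once. A meridian is *primitive* if it has a dual.

The next two lemmas are standard.

**Lemma 1.**

*(a) Any two essential disks in a handlebody are joined by a sequence of essential disks in which consecutive disks are disjoint.*

*(b) Let $b$ be dual to $a$, and let $c$ be a meridian of the same side as $b$ that meets $a$ at most once. Then there are duals $b=b_0,\dots,b_k$ of $a$ such that consecutive terms of $b_0,\dots,b_k,c$ are disjoint.*

*Proof.* Let $D,D'$ be transverse essential disks. Surgery on $D$ along an innermost subdisk of $D'$ removes a circle of intersection and gives a disk disjoint from $D$. So suppose that $D\cap D'$ consists of arcs.

An arc outermost in $D'$ cuts off a subdisk $D_0\subset D'$ and divides $D$ into two halves. The union of $D_0$ with either half, pushed off slightly, is disjoint from $D$ and meets $D'$ in fewer arcs. At least one of these two disks is essential. Iterating proves (a).

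For (b), take $\partial D=b$ and $\partial D'=c$. There are at least two choices of $D_0$, so we can choose it to miss $a$. Keep the half of $D$ containing the point $a\cap b$. The new boundary is again dual to $a$, and we iterate. ∎

Let $L_V$ and $L_W$ be the kernels of the maps from $H_1(\Sigma;\mathbb Z)$ to $H_1(V)$ and $H_1(W)$. The intersection form vanishes on each of them, and Mayer–Vietoris gives
$$H_1(\Sigma)=L_V\oplus L_W .$$

**Lemma 2.** *Let $T\subset\Sigma$ be a one-holed torus.*

*(a) The curve $\partial T$ is a meridian of a given side if and only if $T$ contains a nonseparating meridian of that side.*

*(b) Two nonseparating meridians in $T$ are equal if they belong to the same side, and dual otherwise.*

*Proof.* (a) A disk bounded by $\partial T$ cuts off a solid torus from the handlebody, and the meridian of that solid torus can be taken in $T$. Conversely, compressing $T$ along a nonseparating meridian gives a disk bounded by $\partial T$.

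(b) Nonseparating curves in $T$ are equal if their algebraic intersection number is $0$, and meet once if it is $\pm1$. For meridians of the same side it is $0$. Nonseparating meridians of opposite sides represent indivisible elements of $L_V$ and $L_W$, so they span a rank-two direct summand of $H_1(\Sigma)$. This summand lies in $H_1(T)\cong\mathbb Z^2$ and hence equals it. The intersection number is therefore $\pm1$. ∎

If $a$ and $b$ are dual, let $r(a,b)$ be the boundary of a regular neighborhood of $a\cup b$ in $\Sigma$. It is a reducing curve by Lemma 2(a).

## 3. Primitive meridians

**Lemma 3.** *Let $a,a'$ be distinct, disjoint, nonseparating meridians of one side. Let $b$ be a nonseparating meridian of the other side that meets each of them at most once. Then $b$ is primitive.*

*Proof.* Say $a,a'$ are meridians of $V$. If $b$ meets either of them, we are done. Otherwise, let $Y$ be the component containing $b$ of $\Sigma$ cut along $a\cup a'$.

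The surface $Y$ has genus one. This is clear if $a\cup a'$ does not separate. If it does, the two components have total genus two, and neither is an annulus because $a\ne a'$.

The curve $b$ does not separate $Y$, since otherwise its nonzero homology class would lie in $L_V\cap L_W=0$. So $b$ lies in a one-holed torus $T\subset Y$. The rest of $Y$ is a planar surface bounded by $\partial T$ and copies of $a$ and $a'$. Capping these copies with disks shows that $\partial T$ is a meridian of $V$. By Lemma 2, $T$ contains a dual of $b$. ∎

**Lemma 4.** *Let $a$ be a primitive meridian.*

*(a) If a meridian $c$ of the other side meets $a$ at most once, then $a$ has a dual $b$ such that $r(a,b)$ is disjoint from both $a$ and $c$.*

*(b) All reducing curves disjoint from $a$ lie in one component of $\mathcal R(\Sigma)$.*

*Proof.* (a) If $c$ is dual to $a$, take $b=c$. Otherwise use Lemma 1(b) to choose a dual $b$ disjoint from $c$.

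(b) By (a), every reducing curve disjoint from $a$ is disjoint from some $r(a,b)$. By Lemma 1(b), it therefore suffices to prove that $r(a,b)\sim r(a,b')$ when $b,b'$ are disjoint duals of $a$.

Say $a$ bounds a disk $A\subset V$. Transfer a neighborhood of $A$ from $V$ to $W$, obtaining $S^3=V'\cup_{\Sigma'}W'$. Since $a$ has a dual, the $2$-handle added to $W$ cancels a $1$-handle. So this is a Heegaard splitting of genus two. We recover $V$ by adding to $V'$ a thin tube around a proper arc $\tau\subset W'$, and $a$ encircles this tube. In particular, we may identify $\Sigma-a$ with $\Sigma'-\partial\tau$.

Call a disk $E\subset W'$ a *bridge disk* if its boundary consists of $\tau$ and the arc $E\cap\Sigma'$. The part of $E$ outside the tube is a disk in $W$ bounded by a dual $b$ of $a$. Write $r(E)=r(a,b)$. This curve is the boundary of a neighborhood of the arc $E\cap\Sigma'$ in $\Sigma'$. Conversely, disjoint duals of $a$ bound disjoint disks in $W$, which extend radially into the tube to give bridge disks meeting exactly in $\tau$. So it remains to prove the following.

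*Claim. If $E,E'$ are bridge disks with $E\cap E'=\tau$, then $r(E)\sim r(E')$.*

The union $C=E\cup E'$ is a properly embedded disk in $W'$. By Waldhausen's theorem, $\Sigma'$ has a reducing sphere $S$. Choose $S$ so that the disk $\Delta=S\cap W'$ meets $C$ transversely in the least possible number $n$ of components. These components are arcs, since circles can be removed by surgery on $\Delta$. We induct on $n$.

If $n=0$, then $S$ misses $\tau$, so it is also a reducing sphere for $\Sigma$. Its curve is disjoint from $r(E)$ and $r(E')$, which proves the Claim in this case.

If $n>0$, let $\delta$ be an arc of $\Delta\cap C$ outermost in $\Delta$, cutting off a subdisk $E''\subset\Delta$. Both $\delta$ and $\tau$ are proper arcs in the disk $C$. Hence an isotopy of $C$, which may slide $\partial C$ along itself, carries $\delta$ to $\tau$. Extend it to an isotopy of $S^3$ preserving $V'$, $W'$ and $C$, and apply this isotopy to $S$ alone. The sphere $S$ remains a reducing sphere for $\Sigma'$ and still meets $C$ in $n$ arcs. So we may assume that $\delta=\tau$.

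Now $E''$ is a third bridge disk, meeting each of $E$ and $E'$ exactly in $\tau$. Along $\tau$, the disks $E$ and $E'$ leave $\Delta$ on opposite sides. Push $S$ slightly off itself, towards the side on which $E'$ leaves. It then misses $E''$ and meets $E$ in at most $n-1$ arcs. By induction, $r(E)\sim r(E'')$. Pushing the other way gives $r(E'')\sim r(E')$. ∎

## 4. A path of disjoint pairs

Remove a point of $S^3-\Sigma$ and regard $\Sigma$ as a surface in $\mathbb R^3$, with third coordinate $z$. A *height function* is a function $z\circ\psi|_\Sigma$, where $\psi$ is a diffeomorphism of $\mathbb R^3$.

A *level curve* of a function on $\Sigma$ is a component of a level set that contains no critical point. Level curves of one function are equal or disjoint. Each of them persists, up to isotopy, under $C^1$-small changes of the function.

**Lemma 5.** *Every $5$-simple height function $f$ has a level curve that is a meridian.*

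*Proof.* We first show that some regular level contains an essential curve. Suppose not. Cut $\Sigma$ along one regular level between each two consecutive critical values. The cutting circles bound disks in $\Sigma$, and these disks are nested or disjoint. So one piece $Y$ is $\Sigma$ with some number $k$ of disjoint disks removed, and
$$\chi(Y)=-4-k .$$
The gradient of $f$ is transverse to $\partial Y$. It has at most five zeros in $Y$, each of index at least $-1$. The Poincaré–Hopf theorem gives $\chi(Y)\ge-5$, so $k\le1$. But then $f$ is constant on $\partial Y$, so it has an extremum in the interior of $Y$. That zero has index $+1$, which gives $\chi(Y)\ge1-4=-3$, a contradiction.

Write $f=z\circ\psi|_\Sigma$. We have found a level plane of $z\circ\psi$ that meets $\Sigma$ transversely and contains a curve essential in $\Sigma$. Among such curves, take one innermost in the plane. It bounds a disk whose interior meets $\Sigma$ only in inessential circles. Remove these circles by surgery along the disks they bound in $\Sigma$, innermost first. The result is a disk in $V$ or in $W$ with the same boundary. ∎

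**Proposition 6.** *Let $p,q$ be distinct reducing curves. There is a sequence of pairs $(a_j,b_j)$, from $(p,p)$ to $(q,q)$, such that:*

* *$a_j$ and $b_j$ are disjoint meridians of $V$ and $W$, respectively;*
* *each step keeps one entry and replaces the other by a meridian disjoint from the one replaced.*

*Proof.* **Step 1: a cycle of disks.** By Lemma 1(a), there are essential disks $D_1,\dots,D_k$ in $V$ whose boundaries lead from $p$ to $q$, and essential disks $D_{k+1},\dots,D_n$ in $W$ whose boundaries lead from a parallel copy of $q$ to a parallel copy of $p$, such that
$$D_i\cap D_{i+1}=\emptyset\qquad\text{for all } i \bmod n .$$
Note that $n\ge4$.

Choose the point at infinity off these disks. By general position, we may assume that $h=z|_\Sigma$ is Morse with distinct critical values and has no critical point on any $\partial D_i$. Choose closed ball neighborhoods $N_i$ of the $D_i$ such that $N_i\cap N_{i+1}=\emptyset$ and no $N_i$ contains a critical point of $h$.

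**Step 2: one path of functions for each disk.** Any two smooth disks in an open $3$-ball are ambient isotopic. So there is an isotopy $\varphi^i_s$ of $\mathbb R^3$, $0\le s\le1$, starting at the identity and supported in a compact set $Z_i\subset\operatorname{int}N_i$, such that $\varphi^i_1(D_i)$ is horizontal. Put $f^i_s=z\circ\varphi^i_s|_\Sigma$. Since $D_i$ is transverse to $\Sigma$, its boundary is a level curve of $f^i_1$.

By Cerf's theorem, approximate the path $f^i_s$ by a path of $2$-simple functions $g^i_s$ with $g^i_0=h$. Fix a smooth cutoff function $\rho_i$ on $\Sigma$ that is supported in $\operatorname{int}N_i$ and equals $1$ near $Z_i\cap\Sigma$. Set
$$u^i_s=\rho_i\,(g^i_s-h).$$
Then $u^i_0=0$, and $u^i_s$ is supported in $\operatorname{int}N_i$. Moreover,
$$(h+u^i_s)-f^i_s=\rho_i\,(g^i_s-f^i_s),$$
which we can make as $C^1$-small as we like, uniformly in $s$.

**Step 3: adding the paths.** Let $Q_i\subset[0,1]^n$ be the square on which all coordinates other than $t_i,t_{i+1}$ vanish. These $n$ squares fit cyclically around the origin to form a disk $K$. Its boundary is the union, in cyclic order, of the arcs $J_i=\{t\in K:t_i=1\}$. Define
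$$F_t=h+\sum_{i=1}^n u^i_{t_i}\qquad(t\in K).$$
If the approximations in Step 2 are close enough, the following hold for all $t\in K$.

1. *$F_t$ is a height function.* For $t\in Q_i$, it is $C^1$-close to the third coordinate of the embedding $\varphi^i_{t_i}\circ\varphi^{i+1}_{t_{i+1}}|_\Sigma$, because $N_i\cap N_{i+1}=\emptyset$. Embeddings form a $C^1$-open set, so changing that coordinate linearly to $F_t$ is an isotopy of embeddings. This extends to an ambient isotopy. The closeness required is uniform in $t$ because $K$ is compact.

2. *$F_t$ is $5$-simple.* Let $t\in Q_i$. Outside $N_i\cup N_{i+1}$ we have $F_t=h$, which contributes at most one critical point to each level. On $\Sigma\cap(N_i-Z_i)$ there are no critical points, since $dF_t$ is close to $dh$, which is bounded away from zero there. Near $\Sigma\cap Z_i$ we have $F_t=g^i_{t_i}$, which contributes at most two to each level. The same holds for $i+1$. The total is at most $1+2+2$, and all critical points are of the allowed types.

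3. *If $t\in J_i$, then $\partial D_i$ is isotopic to a level curve of $F_t$.* Indeed, $F_t$ is then $C^1$-close to $f^i_1$ on $\Sigma\cap N_i$.

**Step 4: crossing the disk.** For a meridian $m$, let $U_m$ be the set of $t\in K$ such that $m$ is isotopic to a level curve of $F_t$. These sets are open. They cover $K$ by (1), (2) and Lemma 5, and $J_i\subset U_{\partial D_i}$ by (3).

By compactness, we can triangulate $K$ finely and label each vertex $v$ with a meridian $m$ such that $U_m$ contains every triangle at $v$. We can do this so that each boundary vertex is labelled $\partial D_i$, with the side of $D_i$, for an arc $J_i$ containing that vertex. The three labels of a triangle are isotopic to level curves of one function, so they are pairwise disjoint.

Call an edge *mixed* if its two labels belong to opposite sides. Each triangle has zero or two mixed edges. Exactly two boundary edges are mixed, and their labels are $(p,p)$ and $(q,q)$.

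Form a graph whose nodes are the mixed edges, joining two nodes when they lie in a common triangle. The two boundary nodes have degree one, and all other nodes have degree two. So the two boundary nodes are the ends of a path. The labels along this path form the required sequence. ∎

## 5. Proof of the Theorem

We first associate to each meridian $m$ a nonseparating meridian $\hat m$ of the same side. If $m$ is nonseparating, put $\hat m=m$. If $m$ is separating, it bounds a unique one-holed torus $T_m$, because $\Sigma$ has genus three. Let $\hat m$ be the nonseparating meridian of that side in $T_m$, which exists and is unique by Lemma 2.

*If $m$ and $m'$ are disjoint, then $\hat m$ and $\hat m'$ are disjoint, or else belong to opposite sides and are dual.* To see this, we may assume that $m$ is separating. If $m'$ lies in $T_m$ or is isotopic to its boundary, then $\hat m'$ lies in $T_m$, and Lemma 2(b) applies. Otherwise $m'$ lies outside $T_m$, and so does $T_{m'}$ when $m'$ is separating. In that case $\hat m'$ misses $\hat m$.

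Now let $p,q$ be distinct reducing curves. Take the sequence of Proposition 6, replace every entry $m$ by $\hat m$, and delete consecutive repetitions of a pair. We obtain pairs $P_0,\dots,P_\ell$ of nonseparating meridians with these properties:

* the two entries of each pair belong to opposite sides and meet at most once;
* the step from $P_{j-1}$ to $P_j$ keeps one entry $x_j$, and replaces the other by a distinct meridian of the same side, disjoint from the one replaced;
* $P_0$ and $P_\ell$ are dual pairs in $T_p$ and $T_q$, so $r(P_0)=p$ and $r(P_\ell)=q$.

In particular, $\ell\ge1$. By Lemma 3, every $x_j$ is primitive. So each $P_j$ has a primitive entry, and Lemma 4(a) gives a reducing curve $r_j$ disjoint from both entries of $P_j$. We may take $r_0=p$ and $r_\ell=q$.

Both $r_{j-1}$ and $r_j$ are disjoint from the primitive meridian $x_j$, so $r_{j-1}\sim r_j$ by Lemma 4(b). Therefore $p\sim q$, and $\mathcal R(\Sigma)$ is connected. ∎
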